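\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{On slow graph bootstrap percolation\\ and the Chinese remainder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $K_r$-bootstrap process, an edge of $K_n$ becomes infected once it is the only healthy edge in some copy of $K_r$. Bollob\'as, Przykucki, Riordan and Sahasrabudhe showed that the longest such process has $n-3$ steps when $r=4$, and at least $n^{2-\alpha_r-o(1)}$ steps when $r\ge5$, where $\alpha_r=(r-2)/(\binom r2-2)$. We give short, self-contained proofs of both results. For $r\ge 5$ we reduce a single chain of cliques modulo a few integers, and the Chinese remainder theorem shows that no unwanted cliques appear. This gives running time $\Omega(n^{\min\{r/3,\,2\}})$, which exceeds their bound for every $r\ge5$. Neither randomness nor progression-free sets are needed.
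\end{abstract}

\section{Introduction}

In 1968 Bollob\'as~\cite{Bol} asked how few edges an $n$-vertex graph can have if its missing edges can be inserted one by one, each creating a new $K_r$. The answer to this \emph{weak saturation} problem, $\binom n2-\binom{n-r+2}2$, is due to Alon~\cite{Alon}, Frankl~\cite{Frankl} and Kalai~\cite{Kalai}. Balogh, Bollob\'as and Morris~\cite{BBM} later viewed the insertion rule as the spread of an infection, by analogy with the bootstrap percolation of Chalupa, Leath and Reich~\cite{CLR}.

Write $K_r^-$ for $K_r$ with one edge removed. The \emph{$K_r$-bootstrap process} on a graph $G$ is the sequence of graphs on $V(G)$ given by $G_0=G$ and
\[
 G_{t+1}=G_t\cup\{e:\ e\text{ is the missing edge of a copy of $K_r^-$ in }G_t\}.
\]
Its \emph{running time} is the least $t$ with $G_{t+1}=G_t$. Bollob\'as raised the problem of finding $M_r(n)$, the largest running time over all $n$-vertex graphs $G$. Bollob\'as, Przykucki, Riordan and Sahasrabudhe~\cite{BPRS} proved the following two theorems; the first was also found by Matzke~\cite{Matzke}.

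\begin{theorem}\label{thm:four}
If $n\ge3$, then $M_4(n)=n-3$.
\end{theorem}

\begin{theorem}\label{thm:five}
Let $r\ge5$ be fixed and put $\alpha_r=(r-2)/\bigl(\binom r2-2\bigr)$. Then $M_r(n)\ge n^{2-\alpha_r-o(1)}$ as $n\to\infty$.
\end{theorem}

The proof of Theorem~\ref{thm:five} in~\cite{BPRS} is a delicate analysis of a random chain of cliques. The deterministic constructions in~\cite{BPRS,Matzke} give only $\Omega(n^{3/2})$, whereas already for $r=5$ the theorem asks for the exponent $13/8$. Balogh, Kronenberg, Pokrovskiy and Szab\'o~\cite{BKPS} subsequently proved that $M_r(n)=\Theta(n^2)$ for $r\ge6$ and, by a separate and longer argument, that $M_5(n)\ge n^{2-o(1)}$. Fabian, Morris and Szab\'o~\cite[Section~3]{survey} gave a more concise proof of the latter bound, using their dilation chains~\cite{FMS}. Both of these proofs for $r=5$ take a set of Behrend type~\cite{Behrend}, superimpose one chain for each of its elements, and then join the chains by auxiliary linking chains.

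Here we obtain Theorem~\ref{thm:five} from one explicit periodic chain, with no Behrend set and no linking, treating all $r\ge5$ together.

\begin{theorem}\label{thm:main}
Let $r\ge5$ and $k=\min\{r,6\}$. There is a constant $c_r>0$ such that $M_r(n)\ge c_rn^{k/3}$ for all $n\ge30(r-2)$.
\end{theorem}

As $5/3>13/8=2-\alpha_5$, and $2>2-\alpha_r$ for $r\ge 6$, this implies Theorem~\ref{thm:five}. It is the proof that is new: the bound has the same order as that of~\cite{BKPS} for $r\ge6$, and is weaker for $r=5$.

The closest earlier work is the construction for $r=6$ in~\cite{BKPS}, which winds the two halves of a chain around cycles of different lengths. For $r=6$ our graph is theirs, up to the choice of these lengths. We also follow~\cite{BKPS} in handling a $K_r^-$ through its two copies of $K_{r-1}$. As explained in~\cite{BKPS,survey}, the direct analogue of that construction fails for $r=5$. We get round this by using five moduli with overlapping factors, and by showing that this kind of winding never creates new cliques, however many moduli are used (Lemma~\ref{lem:cliques}).

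Section~\ref{sec:four} contains a short proof of Theorem~\ref{thm:four}. Section~\ref{sec:five}, which can be read on its own, proves Theorem~\ref{thm:main}. We close in Section~\ref{sec:problems} with what remains open.

\section{The running time of the $K_4$-bootstrap process}\label{sec:four}

In this section $r=4$. As in~\cite{BPRS}, we rely on the fact that overlapping cliques merge.

\begin{observation}\label{obs:merge}
If two cliques $A,B$ of $G_t$ share at least two vertices, then $A\cup B$ is a clique of $G_{t+1}$. In particular, if $v$ has two $G_t$-neighbours in $A$, then $A\cup\{v\}$ is a clique of $G_{t+1}$.
\end{observation}

Indeed, any non-adjacent $a\in A$ and $b\in B$ form a $K_4^-$ with two of the shared vertices. For the lower bound we use an explicit instance of the construction in~\cite{BPRS,Matzke}.

\begin{lemma}\label{lem:lower}
For every $n\ge3$, some $n$-vertex graph has running time $n-3$.
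\end{lemma}

\begin{proof}
Form $G$ on $[n]=\{1,\dots,n\}$ from the triangle $123$ by joining each $j\ge4$ to $j-1$ and to the element of $\{1,2\}$ with the same parity as $j$. We claim that, for $0\le t\le n-3$, the graph $G_t$ is the union of $G$ and the complete graph on $[t+3]$. Suppose that this holds for some $t<n-3$, as it does for $t=0$. If $j\ge t+5$, then the two smaller neighbours of $j$ are non-adjacent in $G_t$. Hence every triangle of $G_t$, and so every $K_4^-$, lies in $[t+4]$. The vertex $t+4$ has exactly two neighbours in $[t+3]$, so $[t+4]$ becomes a clique precisely at time $t+1$.
\end{proof}

The upper bound in~\cite{BPRS} comes from growing a clique. Keeping this clique maximal at every step removes the need for a case analysis.

\begin{lemma}\label{lem:upper}
If $T\ge 1$ and $G_T\ne G_{T-1}$, then $G_T$ has a clique on $T+3$ vertices.
\end{lemma}

\begin{proof}
Working backwards, we choose $4$-sets $Q_T,\dots,Q_1$ such that $Q_t$ induces $K_4^-$ in $G_{t-1}$ and consecutive sets share at least two vertices. The set $Q_T$ exists by hypothesis. Given $Q_{t+1}$ with $t\ge1$, one of its five edges in $G_t$ was added at time $t$, since otherwise the sixth would be in $G_t$ too; let $Q_t$ be a set responsible for adding it.

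Let $C_1$ be a maximal clique of $G_1$ containing $Q_1$, and for $1\le t<T$ let $C_{t+1}$ be a maximal clique of $G_{t+1}$ containing $C_t\cup Q_t$. Observation~\ref{obs:merge} permits this: $C_t$ and $Q_t$ are cliques of $G_t$, and they share two vertices because $C_t$ contains $Q_{t-1}$ (or $Q_1$, if $t=1$).

It suffices to show that $C_{t+1}\ne C_t$. If $C_{t+1}=C_t$, then by maximality every vertex with two $G_t$-neighbours in $C_t$ belongs to $C_t$. Moreover $C_t\supseteq Q_t$, so $C_t$ contains an edge of $G_t[Q_{t+1}]$. This graph consists of two triangles with a common edge, so $C_t$ contains one of the triangles, and hence also the other. This is impossible, since $Q_{t+1}$ is not a clique of $G_t$.
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} together give Theorem~\ref{thm:four}.

\section{A lower bound on $M_r(n)$ for $r\ge5$}\label{sec:five}

Fix $r\ge5$ and put
\[
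 s=r-2,\qquad k=\min\{r,6\},\qquad L=30s.
\]
Note that $L>3r$ and that both $s$ and $k$ divide $L$. As in~\cite{BPRS,Matzke}, the infection will travel along a chain of cliques. We lay the chain out on the integers: for $t\in\ZZ$ let
\[
 I_t=\{st,st+1,\dots,st+r-1\},\qquad e_t=\{st,st+1\}.
\]
Then $I_{t-1}\cap I_t=e_t$, while non-consecutive intervals are disjoint. Call two integers \emph{close} if some $I_t$ contains both. Close integers differ by less than $r$, and translation by a multiple of $L$ preserves closeness. We now fold this chain onto a small vertex set.

\medskip
\noindent{\bf Construction.}
Let $p_0,\dots,p_{k-1}$ be pairwise coprime positive integers, with subscripts read modulo $k$. For $x\in\ZZ$ put
\[
 m(x)=L\,p_{3x}\,p_{3x+1}\,p_{3x+2},\qquad \bar x=x+m(x)\ZZ .
\]
Since $m(x)$ is a multiple of $k$ and depends only on $x$ modulo $k$, the progressions $\bar x$ partition $\ZZ$ into at most $\max_x m(x)$ classes. These classes are our vertices. Let
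\[
 B_t=\{\bar x:x\in I_t\},\qquad f_t=\{\bar x:x\in e_t\},
\]
and let $\Gamma$ be the union of the complete graphs on the \emph{blocks} $B_t$. Each block has $r$ vertices, as $L>r$. Finally, put
\[
 N=Lp_0\cdots p_{k-1},\qquad T=N/s=30p_0\cdots p_{k-1}.
\]
Every $m(x)$ divides $N$, so $B_t$ and $f_t$ depend only on $t$ modulo $T$.

\medskip
For example, when $r=5$ the values of $m(x)/L$ run cyclically through
\[
 p_0p_1p_2,\quad p_3p_4p_0,\quad p_1p_2p_3,\quad p_4p_0p_1,\quad p_2p_3p_4 .
\]
The point of this choice is that any two consecutive products, and any three of the five, involve all of the $p_i$.

We use the Chinese remainder theorem in its general form: \emph{finitely many residue classes $b_i+m_i\ZZ$ that meet pairwise have a common element.} (To deduce this from the coprime case, split each congruence into congruences modulo prime powers. For each prime, one with the highest power implies the others.)

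\begin{lemma}\label{lem:cliques}
Every clique of $\Gamma$ is contained in a block.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_h$ be the vertices of a clique. For each $i$, some element of $v_i$ is close to some element of $v_1$; let $a_i$ be the first of these integers minus the second. Then $|a_i|<r$, and all the translates $v_i-a_i$ lie in one residue class modulo $L$, namely the one containing $v_1$.

Given $i\ne j$, choose close integers $x\in v_i$ and $y\in v_j$. The numbers $x-a_i$ and $y-a_j$ are congruent modulo $L$ and differ by less than $3r<L$, so they are equal. Thus the progressions $v_i-a_i$ meet pairwise, and so have a common element $z$. With $x,y$ as above, $(z+a_i,z+a_j)$ is a translate of $(x,y)$ by a multiple of $L$. Hence the integers $z+a_i\in v_i$ are pairwise close. An interval $I_t$ containing the least and the greatest of them contains them all, and then $v_1,\dots,v_h\in B_t$.
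\end{proof}

\begin{lemma}\label{lem:blocks}
Let $t,u\in\ZZ$.
\begin{enumerate}
\item[(i)] If $|B_t\cap B_u|\ge r-2$, then $u\equiv t\pmod T$.
\item[(ii)] If $f_t\subseteq B_u$, then $u\equiv t-1$ or $u\equiv t\pmod T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\{x\in I_t:\bar x\in B_u\}$. We first check that in both cases
\begin{equation}\label{eq:lcm}
 \lcm\{m(x):x\in X\}=N.
\end{equation}
As $x$ runs over $I_t$, the subscripts $3x,3x+1,3x+2$ run over $3r\ge3k$ consecutive integers, so each residue modulo $k$ occurs for at least three values of $x$. In~(i), $X$ omits at most two elements of $I_t$, so each residue occurs for some $x\in X$. In~(ii), $X$ contains $e_t$, which already gives $6\ge k$ consecutive subscripts. This proves~\eqref{eq:lcm}.

For each $x\in X$ choose a multiple $d_x$ of $m(x)$ with $x+d_x\in I_u$. The numbers $d_x$ are multiples of $L$ and differ by less than $2r<L$, so they have a common value $d$. By~\eqref{eq:lcm}, $N$ divides $d$. Hence $X\subseteq I_u-d=I_{u'}$, where $u'=u-d/s\equiv u\pmod T$. In~(i) we get $|I_t\cap I_{u'}|\ge r-2\ge3$, so $u'=t$. In~(ii) we get $e_t\subseteq I_{u'}$, so $u'\in\{t-1,t\}$.
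\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A copy of $K_r^-$ in $\Gamma$ is the union of two cliques sharing $r-2$ vertices. Each of them lies in a block by Lemma~\ref{lem:cliques}, and the two blocks coincide by Lemma~\ref{lem:blocks}(i). So in any spanning subgraph of $\Gamma$, one step of the process adds exactly those edges that are the only missing edge of some block. By Lemma~\ref{lem:blocks}(ii), the edges $f_0,\dots,f_{T-1}$ are distinct, and the only ones in $B_u$ are $f_u$ and $f_{u+1}$, where $f_T=f_0$.

Start from $G_0=\Gamma-\{f_1,\dots,f_{T-1}\}$. The infection then spreads from $f_0$ in both directions around the chain:
\[
 G_t=\Gamma-\{f_j:t<j<T-t\}\qquad\text{for }0\le t\le T/2.
\]
Indeed, if this holds for some $t<T/2$, then the blocks missing exactly one edge are $B_t$ and $B_{T-t-1}$, and the edges added are $f_{t+1}$ and $f_{T-t-1}$. The running time is therefore $T/2=15p_0\cdots p_{k-1}$.

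Given $n\ge L$, put $q=(n/L)^{1/3}$. Take the first $k$ of the primes $2,3,5,7,11,13$, and let $p_0,\dots,p_{k-1}$ be their largest powers not exceeding $q$ (possibly equal to $1$), so that $q/13<p_i\le q$. Then $\Gamma$ has at most $Lq^3=n$ vertices. Adding isolated vertices does not affect the process, so
\[
 M_r(n)\ge15\left(\frac q{13}\right)^k=\frac{15}{13^kL^{k/3}}\,n^{k/3}.\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:problems}

The order of $M_r(n)$ is unknown only for $r=5$. In this case the conjecture of~\cite{BPRS} that $M_5(n)=o(n^2)$ is, to our knowledge, still open; see~\cite{survey}. Liu, Nie, Piga and Sch\"ulke~\cite{LNPS} recently proved the first non-trivial upper bound, $M_5(n)\le(\frac23+o(1))\binom n2$.

Our argument cannot be taken beyond the exponent $5/3$ just by changing the moduli. If every three of five moduli have least common multiple $N$, then each prime power dividing $N$ divides at least three of them, so $N^3$ divides their product and the largest is at least $N^{3/5}$. It would be interesting to know whether $M_5(n)\ge n^{2-o(1)}$ can also be proved without sets of Behrend type.

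\end{document}
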